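\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\hj}{\hat\jmath}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Eigenvalues of Hermite and Laguerre ensembles:\\ large beta asymptotics uniform in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumitriu and Edelman showed that, for fixed size $k$ and $\beta\to\infty$, the $\beta$-Hermite and $\beta$-Laguerre eigenvalues fluctuate like a Gaussian vector around the zeros of an orthogonal polynomial. We show that $k$ need not be fixed and $\beta$ need not be large. For all $k$ and all $\beta\ge\beta_0>0$, we couple the ensemble to this Gaussian vector so that the error in every coordinate is $O(1/\beta)$ local spacings, with exponential tails. We also show that the $i$th eigenvalue (singular value, in the Laguerre case) is within $O\big((\beta\log(1+\min(i,k+1-i)))^{-1/2}\big)$ of its Gaussian approximation in total variation. Both rates are attained. In particular, the limits $k\to\infty$ and $\beta\to\infty$ may be taken jointly at the edge of Dyson Brownian motion, as Gorin and Kleptsyn expected.
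\end{abstract}

\section{Introduction}

Consider, as an example, the middle eigenvalue of a $k\times k$ GUE matrix. There are two reasons to expect its histogram to look Gaussian. One may pretend that $\beta=2$ is large, so that the eigenvalues vibrate slightly about their rest positions. Or one may pretend that $k$ is large, so that the eigenvalue collects small displacements from about $\log k$ length scales. This paper proves one estimate that contains both explanations.

The $\beta$-Hermite and $\beta$-Laguerre eigenvalues $\lambda_1<\dots<\lambda_k$ have densities proportional to
\begin{equation}\label{dens}
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i e^{-\lambda_i^2/2}
\qquad\text{and}\qquad
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i\lambda_i^{(\beta\gamma-1)/2}e^{-\lambda_i/2}.
\end{equation}
In the second density $\lambda_1>0$ and $\gamma>0$; the Laguerre parameter called $a$ in \cite{DE} equals $\frac\beta2(k+\gamma-1)+\frac12$.

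Think of $1/\beta$ as a temperature. At temperature zero the scaled Hermite eigenvalues $\lambda_i/\sqrt\beta$ sit at the zeros $h_1<\dots<h_k$ of the Hermite polynomial with weight $e^{-x^2}$. Near $h_i$ these zeros have spacing of order $d_i=(2k+1-h_i^2)^{-1/2}$. Dumitriu and Edelman \cite{DE} proved that, for fixed $k$,
\[
\frac{\lambda_i}{\sqrt\beta}=h_i+\frac{G_i}{\sqrt\beta}+o\Big(\frac1{\sqrt\beta}\Big)\qquad(\beta\to\infty)
\]
jointly in distribution, where $G$ is an explicit Gaussian vector. Theorem \ref{herm} replaces the error by
\[
O\big(d_i/\beta\big),\qquad\text{uniformly in $k$, in $i$, and in $\beta\ge\beta_0$,}
\]
for any $\beta_0>0$. Theorem \ref{lag} does the same for the Laguerre ensemble. There is no logarithmic loss, and the order $d_i/\beta$ cannot be lowered (Corollary \ref{sharp}). The statement is not perturbative. When $\log k\gg\beta$, a bulk eigenvalue is typically many spacings away from $h_i$, and the harmonic approximation still locates it to within $O(1/\beta)$ spacings.

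The large $\beta$ theory has developed considerably since \cite{DE}. Voit \cite{Vo} found the inverse covariance of $G$, and Andraus and Voit \cite{AV} diagonalized it; see \cite{NTW} for recent dynamical results with $k$ fixed. The edge was studied in \cite{EPS,AHV,GK,CLS}, with one of $k,\beta$ sent to infinity before the other. Gorin and Kleptsyn \cite[Remark 1.3]{GK} expected the joint limit to agree with their iterated one. Corollary \ref{joint} proves this for Dyson Brownian motion, with no relation between $k$ and $\beta$.

Our results also run parallel to the central limit theorems for fixed $\beta$. Single eigenvalues are asymptotically Gaussian by Gustavsson \cite{Gu} for $\beta=2$, O'Rourke \cite{OR} for $\beta=1,4$, and Bourgade, Mody and Pain \cite{BMP} for all $\beta$. Landon and Sosoe \cite{LS} computed their means in the bulk. Closest to Theorem \ref{herm} is the work of Lambert and Paquette \cite{LP}. For fixed $\beta$ they approximate the counting function by a martingale up to a tight error, and they obtain finer information about the characteristic polynomial than we do. Here the approximant is exactly Gaussian, the error has exponential moments, and the bound is uniform in $\beta$ with the right decay. Theorem \ref{tv} gives a Berry--Esseen bound in total variation for every eigenvalue. A related bound for the counting function of the circular ensemble is due to Feng, Tian and Wei \cite{FTW}.

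We do not use the tridiagonal models. We drive Dyson Brownian motion and its linearization by the same noise, in the spirit of the coupling in \cite{BEYY}, and follow the difference along complex characteristics, as in \cite{HL,Bo}. The nonlinear term is controlled by the loop equation \cite{Jo}, written in a frame attached to one of the particles. This choice of frame removes the logarithms. Convexity and Stein's method have been applied to such gases before, for instance in \cite{LLW,Bou,AHMP}.

Section 2 contains the a priori bounds, Sections 3 and 4 the two coupling theorems, and Section 5 the applications.

\section{Convexity and rigidity}

In this section we set up one notation for both ensembles and prove three lemmas needed for the main results.

For $y\in\R^n$ write $y_{ij}=y_j-y_i$. For $x_1<\dots<x_n$ let
\[
H(x)=\tfrac12|x|^2-\sum_{i<j}c_{ij}\log x_{ij},\qquad
c_{ij}=\begin{cases}2\gamma,&i+j=n+1,\\1,&\text{otherwise.}\end{cases}
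\]
The \emph{gas} is the random vector $x$ with density proportional to $e^{-\tau H}$ on the ordered points of a subspace $\cV$, in one of two cases:
\[
\begin{array}{lllll}
\text{Hermite:}&n=k,&\gamma=\frac12,&\tau=\beta,&\cV=\R^n;\\[2pt]
\text{Laguerre:}&n=2k,&\gamma>0,&\tau=\beta/2,&\cV=\{x:x_{n+1-i}=-x_i\}.
\end{array}
\]
In the first case $x_i=\lambda_i/\sqrt\beta$. In the second $x_{k+i}=\sqrt{\lambda_i/\beta}$; see Section 4. Throughout, $\beta\ge\beta_0$. The constants $c,C$, and those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\beta_0$ and on a compact subset of $(0,\infty)$ containing $\gamma$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $p\ge2$ is an integer. The pairing $\ip{\cdot}{\cdot}$ is bilinear.

Let $\Pi$ be the orthogonal projection on $\cV$, so that $\Pi_{jj}/\tau=1/\beta$. If $x\in\cV$ then $\nabla H(x)\in\cV$. The Hessian $S(x)$ of $H$ is given by
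\[
\ip y{S(x)y}=|y|^2+\sum_{i<j}c_{ij}\,y_{ij}^2/x_{ij}^2 .
\]
Let $h\in\cV$ be the minimizer of $H$, and let $S=S(h)$, which commutes with $\Pi$. Put
\[
u=x-h,\qquad m=\E x,\qquad \mu=m-h,\qquad c_*=\min(1,2\gamma),
\]
and let $g$ be a centered Gaussian vector with covariance $\tau^{-1}S^{-1}\Pi$. The density of the gas vanishes on the boundary and has an integrable gradient. So for every Lipschitz vector field $V$, integration by parts gives
\begin{equation}\label{ibp}
\E\,\delta V=0,\qquad\text{where}\quad \delta V=\ip V{\nabla H}-\tau^{-1}\tr(DV\,\Pi).
\end{equation}

We use two classical facts \cite[Chapter VI]{Sz}. By Stieltjes' theorem, the $h_j$ are the zeros of the $k$th Hermite polynomial, respectively of $L_k^{(\gamma-1)}(x^2)$. Put $b=\sqrt{2n+2\gamma}$ and $\hj=\min(j,n+1-j)$. Sturm comparison gives $|h_j|<b$ and
\begin{equation}\label{zeros}
d_j:=(b^2-h_j^2)^{-1/2}\asymp n^{-1/6}\hj^{-1/3},\qquad h_{j+1}-h_j\asymp d_j .
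\end{equation}
For an interval $J$ of indices let $d_J=\min_{j\in J}d_j$. Summing \eqref{zeros} gives
\begin{gather}
d_J\lesssim n^{-1/6}|J|^{-1/3},\qquad \max_{i,j\in J}h_{ij}\lesssim|J|\,d_J,\label{g1}\\
d_j\lesssim d_a\min(1+|j-a|,\hat a)^{1/3},\qquad |h_{aj}|\gtrsim d_a\min(|j-a|,\hat a).\label{g2}
\end{gather}
If $|j-a|>\hat a/8$ then $|h_{aj}|\gtrsim n^{-1/6}|j-a|^{2/3}$. Therefore
\begin{equation}\label{g3}
\sum_{|j-a|>\hat a/8}h_{aj}^{-2}\lesssim\frac1{\hat a\,d_a^2},\qquad \sum_{j\ne a}h_{aj}^{-2}\lesssim d_a^{-2}.
\end{equation}

The first lemma uses only convexity. It relies on Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave, and on the Brascamp--Lieb inequality $\Var F\le\tau^{-1}\E\ip{\nabla F}{S(x)^{-1}\nabla F}$; see \cite{BL} for both. Put $q_{ij}=m_{ij}\,\E[1/x_{ij}]$, which is at least $1$.

\begin{lemma}\label{convex}
\textup{(a)} Let $i<j$, and let $\Gamma$ be a Gamma variable with mean $1$ and shape $1+\tau c_*(j-i)$. Then $\E\varphi(x_{ij}/m_{ij})\le\E\varphi(\Gamma)$ for every convex $\varphi$. In particular $q_{ij}-1\le 1/(\tau c_*(j-i))$.

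\textup{(b)} For every set $I$ of indices, $\sum_{i<j\in I}c_{ij}(q_{ij}-1)\le|I|/\tau$.

\textup{(c)} If a linear form $\phi$ satisfies $\phi(y)^2\le\ip y{S(m)y}$ for all $y$, then $\|\phi(x-m)\|_p\lesssim\sqrt{p/\beta}+p/\beta$. Also $\|x_j-m_j\|_p\lesssim\sqrt{p/\beta}$.
\end{lemma}

\begin{proof}
(a) For $i<l<j$, the slope $y_{ij}/x_{ij}$ is a convex combination of $y_{il}/x_{il}$ and $y_{lj}/x_{lj}$. Its square is therefore at most the sum of their squares, and $H+c_*(j-i)\log x_{ij}$ is convex. By Pr\'ekopa's theorem, the density of $x_{ij}/m_{ij}$ divided by that of $\Gamma$ is log-concave. So the difference of the two densities is nonnegative on an interval and nonpositive outside it. The difference integrates affine functions to zero, and subtracting from $\varphi$ its chord over that interval proves the claim. (This is the crossing argument of \cite{Wh}.)

(b) Let $X=(x_i)_{i\in I}$ and $U(X)=-\tau\sum_{i<j\in I}c_{ij}\log x_{ij}$. By Pr\'ekopa's theorem, $X$ has a density $\rho=e^{-U-W}$ with $W$ convex, on a space of dimension at most $|I|$. For $0<t<1$ let $X_t=tX+(1-t)\E X$. Then $\E[\rho(X_t)/\rho(X)]\le t^{-|I|}$ and $\E W(X_t)\le\E W(X)$. Jensen's inequality gives $\E[U(X)-U(X_t)]\le-|I|\log t$. Divide by $1-t$ and let $t\uparrow1$. By monotone convergence $\E\ip{X-\E X}{\nabla U(X)}\le|I|$, which is the claim.

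(c) Write $\phi(y)=\sum\theta_iy_i+\sum_{i<j}\theta_{ij}\sqrt{c_{ij}}\,y_{ij}/m_{ij}$ with $\sum\theta_i^2+\sum\theta_{ij}^2\le1$. Tilt the law of $x$ by $e^{t\phi}$, and call the new mean $m(t)$. Part (a) and the Brascamp--Lieb inequality remain valid. As long as $m_{ij}(t)\le2m_{ij}$ for all $i<j$, they give
\[
\Var_t\phi\le\frac1\tau\Big(\sum\theta_i^2+\sum\theta_{ij}^2\frac{\E_tx_{ij}^2}{m_{ij}^2}\Big)\le\frac8\tau,
\qquad
\Big|\frac d{dt}\log m_{ij}(t)\Big|\le\frac{\sqrt{\Var_tx_{ij}\,\Var_t\phi}}{m_{ij}(t)}\lesssim\frac1\beta .
\]
The condition thus persists for $|t|\le c\beta$. In that range $\log\E e^{t\phi(x-m)}\le4t^2/\tau$, which implies the moment bound. For $\phi(y)=y_j$ we have $\Var_t\phi\le1/\tau$ for all $t$, because $S(x)\ge I$.
\end{proof}

Let $\eps>0$ and let $K\ge1$ be an integer. We call a random vector $y$ \emph{$(\eps,K)$-regular in $L^p$} if, for all $j$ and all $a$ with $\hat a\ge K$,
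\begin{equation}\label{reg}
\|y_j\|_p\lesssim\eps K^{2/3}n^{-1/6},\qquad
\|y_j-y_a\|_p\lesssim\eps K^{2/3}d_a\min(K+|j-a|,\hat a)^{1/3}.
\end{equation}
For $|j-a|>\hat a/2$ the second bound follows from the first. An $(\eps,1)$-regular vector is $(\eps K^{-2/3},K)$-regular.

For $z$ in the upper half plane write $\eta=\Im z$ and $\omega=\sqrt{z^2-b^2}$, with the branch for which $\Im\omega\ge\eta$. The second lemma locates the mean. Its first assertion is a deterministic analogue of the local law in \cite{BMP}.

\begin{lemma}\label{mean}
For $y=m$ and for $y=h$,
\begin{equation}\label{local}
\Big|z-\sum_j\frac1{z-y_j}-\omega\Big|\lesssim\frac1\eta\qquad\text{for all }\eta>0 .
\end{equation}
Moreover, the deterministic vector $\mu$ is $(1,1)$-regular.
\end{lemma}

\begin{proof}
By \eqref{ibp}, $m_i=\sum_{j\ne i}c_{ij}q_{ij}/(m_i-m_j)$. The same equation holds for $h$, with $1$ in place of $q_{ij}$. Put $v_j=1/(z-y_j)$ and $\kappa=z-\sum v_j$. Multiplying the $i$th equation by $v_i$ and summing gives
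\[
\kappa^2=z^2-2n+\sum_jv_j^2-2\sum_{i<j}(c_{ij}q_{ij}-1)v_iv_j .
\]
Let $I_0\subset I_1\subset\cdots$ be the intervals formed by the $\min(2^l,n)$ indices with $y_j$ nearest to $\Re z$. Let $A_l$ be the maximum of $|v_j|$ on $I_l\setminus I_{l-1}$. Then $\sum2^lA_l^2\lesssim|v|^2$. For $l\le l'$,
\[
\sum_{i\in I_l,\ j\in I_{l'},\ j\ne i}(q_{ij}-1)\lesssim2^l(1+l'-l),
\]
by Lemma \ref{convex}(b) for the pairs with $|i-j|\le2^l$ and Lemma \ref{convex}(a) for the others. Hence
\[
\sum_{i<j}(q_{ij}-1)|v_iv_j|\lesssim\sum_{l\le l'}(2^{l/2}A_l)(2^{l'/2}A_{l'})\,2^{(l-l')/2}(1+l'-l)\lesssim|v|^2 .
\]
The terms $(c_{ij}-1)v_iv_j$ also sum to $O(|v|^2)$. Since $\Im\kappa=\eta(1+|v|^2)$, we obtain
\begin{equation}\label{quad}
|\kappa-\omega|\,|\kappa+\omega|\le C_0\Im\kappa/\eta .
\end{equation}
This proves \eqref{local}, because $|\kappa+\omega|\ge\Im\kappa$.

Next we exclude outliers. Suppose $y_n>b$, put $\varrho=\sqrt{y_n^2-b^2}$, and take $z=y_n+\ii\eta$ with $\eta=2C_0/\varrho$. Then $\Re\omega\ge\varrho$ and $|\kappa-\omega|\le\varrho/2$. So $|\kappa+\omega|\ge\varrho$, and \eqref{quad} gives $|\kappa-\omega|\le\frac12\Im\kappa$. It follows that $1/\eta\le\Im\kappa\le2\Im\omega\le2y_n\eta/\varrho$, that is, $\varrho^3\lesssim y_n$. The left edge is symmetric, so
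\begin{equation}\label{out}
|y_j|\le b+Cn^{-1/6}.
\end{equation}
This finishes the proof for bounded $n$, and we now take $n$ large.

Let $M$ be the counting function of $y$. Let $\cN$ be the distribution function of $\pi^{-1}\sqrt{b^2-t^2}\,dt$ on $[-b,b]$. This measure has mass $n+\gamma$ and Stieltjes transform $z-\omega$. With $\hat t=\min(t,n+\gamma-t)$, the inverse $\Psi$ of $\cN$ satisfies $\Psi'(t)\asymp n^{-1/6}\hat t^{-1/3}$ and $|\Psi''(t)|\lesssim\Psi'(t)/\hat t$. Put
\[
D(t)=M(\Psi(t))-t,\qquad F(z)=\int\arg(z-t)\,d(M-\cN)(t).
\]
By \eqref{local}, $F$ is Lipschitz for the hyperbolic metric. For $\hat t\ge1$ let $z_t=\Psi(t)+\ii\Psi'(t)$. At this point $\eta|\omega|\lesssim1$, so $\eta^2|z_t-\cdot|^{-2}$ has bounded integral against both $dM$ and $d\cN$. Following Pleijel \cite{Pl}, we integrate the elementary estimate
\[
\arg(z-t)=\pi1_{t>\Re z}+\eta\Re\frac1{z-t}+O\Big(\frac{\eta^2}{|z-t|^2}\Big)
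\]
and find $F(z_t)=-\pi D(t)+O(1)$. The bounded integral at the two points with $\hat t=1$, together with \eqref{out}, shows that $D(t)=O(1)$ for $\hat t\le1$. The hyperbolic distance from $z_t$ to $z_{t'}$ is $O(\log(2+|t-t'|))$. So, for all $t,t'$,
\[
|D(t)-D(t')|\lesssim\log(2+|t-t'|),\qquad|D(t)|\lesssim\log(2+\hat t).
\]
Define $e_j=\cN(y_j)-j$, so that $e_j=-D(j+e_j)+O(1)$. As the logarithm is sublinear, the last display yields $|e_j-e_a|\lesssim\log(2+|j-a|)$ and $|e_j|\lesssim\log(2+\hj)$. By Taylor's formula, or by \eqref{out} when $\hj$ is bounded,
\[
y_j-\Psi(j)=e_j\Psi'(j)+O(d_j).
\]
This is $O(n^{-1/6})$. For $|j-a|\le\hat a/2$, its increment from $a$ to $j$ is at most
\[
Cd_a\big(1+|e_j-e_a|+|e_a|\,|j-a|/\hat a\big)\lesssim d_a\log(2+|j-a|).
\]
So $(y_j-\Psi(j))_j$ is $(1,1)$-regular for both $y=m$ and $y=h$. Subtracting gives the claim.
\end{proof}

\begin{lemma}\label{fluct}
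Let $K\le n$, $\eps\le1$ and $p/\beta\le\eps^2K$. Suppose that $K=1$ or $\eps=1$. Then $x-m$ and $g$ are $(\eps,K)$-regular in $L^{8p}$.
\end{lemma}

\begin{proof}
Put $\xi=x-m$, and write $\bar y_J$ for the average of $y$ over an interval $J$. Apply Lemma \ref{mean} with $a\in J$ such that $d_a=d_J$. With \eqref{g1} it gives $|m_{ij}|\lesssim|J|d_J$ for $i,j\in J$. So if $I\subset J$ and $|I|\ge|J|/2$,
\[
|\bar y_I-\bar y_J|^2\le\frac1{|I||J|}\sum_{i\in I,\,j\in J}y_{ij}^2\lesssim d_J^2\ip y{S(m)y}.
\]
Lemma \ref{convex}(c) gives $\|\bar\xi_I-\bar\xi_J\|_{8p}\lesssim\eps Kd_J$. It also gives $\|\bar\xi_{[1,n]}\|_{8p}\lesssim\eps Kn^{-1/2}\le\eps K^{2/3}n^{-1/6}$.

If $|J|=K$ and $j\in J$, then $\|\xi_j-\bar\xi_J\|_{8p}\lesssim\eps Kd_J$. This is trivial for $K=1$. Otherwise $\eps=1$, and with $J=[i,i']$ we have $|\xi_j-\bar\xi_J|\le x_{ii'}+m_{ii'}$. Since $p\le\beta K$, Lemma \ref{convex}(a) gives $\|x_{ii'}\|_{8p}\lesssim m_{ii'}\lesssim Kd_J$.

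Now take any $J\ni j$ with $|J|\ge K$. Choose intervals $J=J_0\supset J_1\supset\cdots$ containing $j$, with $|J_{l+1}|=\max(K,\lceil|J_l|/2\rceil)$, and stop at size $K$. Then
\[
\|\xi_j-\bar\xi_J\|_{8p}\lesssim\eps K\sum_ld_{J_l}.
\]
For $J=[1,n]$, \eqref{g1} gives the first bound in \eqref{reg}. If $|j-a|\le\hat a/2$, choose $J\ni a,j$ of size $\max(K,|j-a|+1)$ within distance $\hat a/2$ of $a$. All spacings in $J$ are comparable to $d_a$, so $\|\xi_j-\xi_a\|_{8p}\lesssim\eps Kd_a\log(2+|j-a|/K)$. This gives the second bound.

The same argument with $K=1$, with $h$ in place of $m$, and with Gaussian moments shows that $g$ is $(\sqrt{p/\beta},1)$-regular in $L^{8p}$ for every $p$. This is enough, since $\sqrt{p/\beta}\le\eps K^{2/3}$.
\end{proof}

\section{$\beta$-Hermite: a uniform first-order approximation}

Let $h_1<\dots<h_k$ be the Hermite zeros and $d_i=(2k+1-h_i^2)^{-1/2}$. Let $G$ be the centered Gaussian vector with inverse covariance
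\[
S_{ii}=1+\sum_{j\ne i}(h_i-h_j)^{-2},\qquad S_{ij}=-(h_i-h_j)^{-2}\quad(i\ne j).
\]
This is the limit vector of \cite[Theorem 3.1]{DE}, in the form found in \cite{Vo}.

\begin{theorem}\label{herm}
For every $\beta_0>0$ there is a constant $C$ with the following property. For all $k\ge1$ and $\beta\ge\beta_0$, the $\beta$-Hermite eigenvalues can be coupled with $G$ so that
\[
\frac{\lambda_i}{\sqrt\beta}=h_i+\frac{G_i}{\sqrt\beta}+\frac{d_i}\beta R_i,\qquad \E\,e^{|R_i|/C}\le2\qquad(1\le i\le k).
\]
\end{theorem}

We write the proof for both gases of Section 2, since it will serve again in Section 4.

\subsection{The coupling}

Let $x(t)$, $t\in\R$, be the stationary solution of
\[
dx=-\nabla H(x)\,dt+\sqrt{2/\tau}\,dB,
\]
where $B$ is a standard Brownian motion in $\cV$. It equals $\tau^{-1/2}e^{-t}X(e^{2t})$, where $X$ is a radial Dunkl process of type A or B started at $0$. For every $\beta>0$ it solves the equation with no boundary term \cite{CL,De}. Its stationary law is the gas, and it is reversible by the symmetry of the transition density \cite{RV}. With the same $B$, put
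\[
g(t)=\sqrt{2/\tau}\int_{-\infty}^te^{-(t-s)S}\,dB(s),\qquad r=u-g .
\]
Then $g(t)$ has the law of $g$, the pair $(x,g)$ is stationary, and
\begin{equation}\label{req}
\dot r=-Sr-N,\qquad N=\nabla H(x)-Su,\qquad N_i=\sum_{j\ne i}\frac{c_{ij}\,u_{ij}^2}{h_{ij}^2\,x_{ij}} .
\end{equation}
We shall prove that, for all $j$ and all $p\ge2$,
\begin{equation}\label{goal}
\|r_j\|_p\lesssim p\,d_j/\beta .
\end{equation}
Theorem \ref{herm} follows with $G=\sqrt\beta\,g(0)$, by expanding the exponential.

\subsection{Characteristics}

Fix $K\ge1$ and an index $a$ with $\hat a\ge K$. Write $d=d_a$ and $h_a=b\cos\theta$ with $0<\theta<\pi$, so that $b\sin\theta=1/d$. Consider the curve
\[
z=z(s)=b\cosh(s+\ii\theta),\qquad \frac{dz}{ds}=b\sinh(s+\ii\theta)=\omega .
\]
Let $L=\eta/d$ be its height in units of $d$. Then
\begin{equation}\label{ds}
\sinh s=d\eta=d^2L,\qquad\cosh s\,\mathrm ds=d^2\,\mathrm dL .
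\end{equation}
We start the curve at the time $s_0$ at which $L=K$. All integrals in $s$ run over $[s_0,\infty)$. From now on $v_j=1/(z-h_j)$.

The functions $|z+b|\pm|z-b|$ are $2$-Lipschitz. Their values are $2b\cosh s$ and $2h_a$ at $z(s)$, and $2b$ and $2h_j$ at $h_j$. With $|\omega|\le b\sinh s+b\sin\theta$, this gives
\begin{equation}\label{dist}
|z-h_j|\ge\max\{\eta,\ |h_{aj}|,\ b(\cosh s-1)\},\qquad|\omega v_j|\le3\coth s .
\end{equation}
Put $Y_j=\big(\min(|z-h_j|,\hat ad)/\eta\big)^{1/3}$. We claim that
\begin{equation}\label{sums}
\min(K+|j-a|,\hat a)^{1/3}\lesssim L^{1/3}Y_j,\qquad\sum_j|v_j|^2Y_j^q\lesssim\frac1{d\eta}\quad(q=1,2).
\end{equation}
The first bound follows from \eqref{g2} and \eqref{dist}. In the second, the indices with $|j-a|\le\hat a/2$ contribute at most $C\eta^{-q/3}\sum_{l\ge0}(\eta+ld)^{q/3-2}\lesssim1/(d\eta)$. By \eqref{local}, $\eta|v|^2\le\Im\omega-\eta+C/\eta\lesssim1/d$. Together with \eqref{g3}, this bounds the sum of $|v_j|^2$ over the other indices by $C/(d\max(\eta,\hat ad))$. Since $Y_j^3\le\hat ad/\eta$, the claim follows.

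We also need the loop identity. Add a point $x_0=h_0=0$ of weight $\alpha_0=\gamma-\frac12$, and let $\alpha_j=1$ for $j\ge1$. In the Hermite case $\alpha_0=0$ and this point is ignored. Vectors and pairings still involve only $j\ge1$. Let $x\in\cV$, $z'\notin\R$, $w_j=1/(z'-x_j)$ and $\Sigma=\sum_{j\ge0}\alpha_jw_j$. Then
\begin{equation}\label{loop}
\ip w{\nabla H(x)}=\sum_{j\ge1}x_jw_j-\sum_{1\le i<j}c_{ij}w_iw_j
=z'\Sigma-\tfrac12\Sigma^2+\tfrac12\sum_{j\ge0}\alpha_j^2w_j^2-n-\alpha_0 .
\end{equation}
Here we used that $2w_iw_j=w_0(w_i+w_j)$ when $x_i=-x_j$. Differentiating at $x=h$ and using \eqref{local}, we get for $y\in\cV$
\begin{equation}\label{Sv}
\ip v{Sy}=\sum_{j\ge1}(\tilde\kappa v_j^2+v_j^3)y_j,\qquad\tilde\kappa=z-\sum_{j\ge0}\alpha_jv_j=\omega+O(1/\eta).
\end{equation}

The next lemma reduces \eqref{goal} to an estimate of $N$ along these curves.

\begin{lemma}\label{linear}
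There is an integer $K_0\lesssim1$ such that the following holds for $K\ge K_0$ and $n\ge2K$. Let $(r,f)$ be a stationary process in $\cV\times\cV$ with $\dot r=-Sr-f$, where $f$ is integrable and $\Lambda=\max_j\|r_j\|_p/d_j$ is finite. Put
\[
\cI=\max_{\hat a\ge K}\Big\|\Im\int\ip{v(s)}{f(s_0-s)}\,\mathrm ds\Big\|_p .
\]
\textup{(a)} If $r$ is $(1,K)$-regular in $L^p$, then $\Lambda\lesssim\cI+K$.

\noindent\textup{(b)} In every case, $\Lambda\lesssim\cI+K\max_jd_j\|f_j\|_p$.

\noindent If instead $n<2K_0$, then $\Lambda\lesssim\max_jd_j\|f_j\|_p$.
\end{lemma}

\begin{proof}
The last assertion follows from $r(0)=-\int_0^\infty e^{-tS}f(-t)\,dt$ and $S\ge I$. So let $n\ge2K$. By \eqref{Sv},
\[
\frac{\mathrm d}{\mathrm ds}\ip v{r(s_0-s)}=\sum_j\big((\tilde\kappa-\omega)v_j^2+v_j^3\big)r_j+\ip vf .
\]
By \eqref{g2} and \eqref{sums}, the sum has $L^p$ norm at most $C\Lambda\eta^{-1}\sum d_j|v_j|^2\lesssim\Lambda L^{1/3}\eta^{-2}$. Integrate using \eqref{ds}, and take imaginary parts. At $s=s_0$, where $\eta=Kd$, this gives
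\begin{equation}\label{smooth}
\eta\Big\|\sum_j|v_j|^2r_j\Big\|_p\le\cI+C\Lambda K^{-2/3}.
\end{equation}

We stay at $s=s_0$. Given $i$, let $a$ be the nearest index with $\hat a\ge K$. Then $|i-a|\le K$, $d\lesssim d_i$ and $|h_{ia}|\lesssim\eta$. Also $|z-h_a|\le\eta+b\sinh^2s_0=\eta(1+Kbd^3)\lesssim\eta$, because $bd^3\asymp1/\hat a$. Using the indices with $|j-a|\le K/2$ for the two lower bounds, we find
\begin{equation}\label{lower}
|z-h_i|\lesssim\eta,\qquad\sum_j|v_j|^2\gtrsim\frac1{d\eta},\qquad\sum_jd_j|v_j|^2\gtrsim\frac1\eta .
\end{equation}

(a) Regularity and \eqref{sums} give $\sum|v_j|^2\|r_j-r_a\|_p\lesssim K/\eta$ and $\|r_i-r_a\|_p\lesssim Kd$. With \eqref{smooth} and \eqref{lower}, this yields $\|r_i\|_p\lesssim d_i(K+\cI+\Lambda K^{-2/3})$. Maximize over $i$. For $K_0$ large, the last term is absorbed.

(b) We use a maximum principle, which needs a vector $D$ with $D_j\asymp d_j$ and $SD\ge0$ entrywise. For $t>0$ let $w_j=1/(h_n+t-h_j)$. The equation $\nabla H(h)=0$ gives $(Sw)_i=w_i^2(h_n+t-\sum_{j\ne i}c_{ij}w_j)$. Since $0<w_j\le1/t$, the last factor is at least
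\[
h_n-\sum_{j<n}c_{jn}w_j-\frac Ct=\sum_{j<n}c_{jn}\Big(\frac1{h_{jn}}-w_j\Big)-\frac Ct\ge\frac{c_*}{h_n-h_{n-1}}-\frac{C'}t .
\]
So $Sw\ge0$ for $t\ge t_0:=C''n^{-1/6}$. Integrating $w$ against $\pi^{-1}(t-t_0)^{-1/2}dt$ on $(t_0,\infty)$ gives the vector $(h_n+t_0-h_j)^{-1/2}$. By symmetry and \eqref{zeros}, we may take $D_j=b^{-1/2}\sum_\pm(h_n+t_0\pm h_j)^{-1/2}$.

Let $i$ attain $\Lambda'=\max_j\|r_j\|_p/D_j$, and choose $a$ as above. By \eqref{lower}, $|h_{ij}|\lesssim|z-h_j|$. So the numbers $\nu_j=c|v_j|^2$ satisfy $\nu_j\le-S_{ij}$ for $j\ne i$, if $c$ is small. Write
\[
\dot r_i=-(S_{ii}+\nu_i)r_i+\sum_{j\ne i}(-S_{ij}-\nu_j)r_j+\sum_j\nu_jr_j-f_i .
\]
Duhamel's formula and stationarity bound $(S_{ii}+\nu_i)\|r_i\|_p$ by the sum of the norms of the last three terms. After rearranging,
\[
\Lambda'\Big((SD)_i+\sum_j\nu_jD_j\Big)\le\Big\|\sum_j\nu_jr_j\Big\|_p+\|f_i\|_p .
\]
By \eqref{smooth} and \eqref{lower}, $\Lambda\lesssim\cI+\Lambda K^{-2/3}+Kd_i\|f_i\|_p$. We conclude as in (a).
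\end{proof}

\subsection{The nonlinear term}

For small $\beta$ the vector $N$ is not even square integrable. The next lemma shows that its singular part has the form $\delta V$, which averages out in time.

\begin{lemma}\label{source}
Let $\eps\le1$, and suppose that $u$ is $(\eps,K)$-regular in $L^{8p}$. Along each of the curves above,
\[
\ip vN=-\frac1\beta\sum_{j\ge1}v_j^2-\delta V+\Xi ,
\]
where $V=V(s,x)$ is smooth, bounded and Lipschitz in $x$, and
\begin{gather*}
\Big|\Im\int\sum_{j\ge1}v_j^2\,\mathrm ds\Big|\lesssim1,\qquad\int\|\Xi\|_p\,\mathrm ds\lesssim\eps^2K+\frac1\beta,\\
\int\sum_j\|V_j\|_p^2\,\mathrm ds\lesssim\eps^2,\qquad\int\|V_j\|_p\,\mathrm ds\lesssim\eps K^{2/3}d_j\quad(1\le j\le n).
\end{gather*}
\end{lemma}

\begin{proof}
We apply \eqref{loop} at the random point $z'=z+u_a$. With $\zeta_j=u_j-u_a$ for $j\ge0$, put
\[
w_j=\frac1{z-h_j-\zeta_j},\qquad V_j=w_j-v_j=v_jw_j\zeta_j=v_j^2\zeta_j+v_j^2w_j\zeta_j^2,\qquad W=\sum_{j\ge0}\alpha_jV_j .
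\]
Since \eqref{loop} vanishes at $x=h$,
\[
\ip w{\nabla H}=u_a(z-\tilde\kappa)+\tilde\kappa W+u_aW-\tfrac12W^2+\sum_{j\ge0}\alpha_j^2\big(v_jV_j+\tfrac12V_j^2\big).
\]
The terms linear in $u$ add up to $\ip v{Su}$, the linearization of the left side. So $\ip w{\nabla H}=\ip v{Su}+Q$, where
\[
Q=u_aW-\tfrac12W^2+\sum_{j\ge0}\big(\alpha_j\tilde\kappa+\alpha_j^2v_j+\tfrac12\alpha_j^2w_j\big)v_j^2w_j\zeta_j^2 .
\]
Hence $\ip vN=Q-\ip V{\nabla H}$. This is the stated decomposition, with
\begin{equation}\label{Xi}
\Xi=Q-\frac1\beta\sum_{j\ge1}V_j(v_j+w_j)+\frac1\tau\sum_{j\ge1}\Pi_{aj}w_j^2 .
\end{equation}

Put $Z=\eps\eta(K/L)^{2/3}$. Regularity, \eqref{sums} and $\hat ad^2\lesssim1$ give
\[
\|\zeta_j\|_{8p}\lesssim ZY_j,\qquad\|u_a\|_{8p}\lesssim Z(\hat a/L)^{1/3}\lesssim Z(\sinh s)^{-1/3}\le Z\coth s .
\]
In the Laguerre case the index $0$ obeys the same bounds as the index $k$. Indeed $\zeta_0=(\zeta_k+\zeta_{k+1})/2$ and $|h_k|\lesssim\eta$.

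If $|\zeta_jv_j|\le\frac12$ then $|w_j|\le2|v_j|$. Otherwise $|w_j|\le1/\eta\le4|\zeta_jv_j|^2/\eta$. Since $Z^2Y_j^2|v_j|\le\eta$, it follows that
\[
\|w_j\|_{4p}\lesssim|v_j|,\qquad\|V_j\|_{2p}\lesssim|v_j|^2ZY_j,\qquad\sum_j\|V_j\|_{2p}\lesssim Z/\sinh s .
\]
By \eqref{dist} and $\eta^{-2}\le1/\sinh s$, we have $|\tilde\kappa v_j|+\eta^{-2}\lesssim\coth s$. So \eqref{sums} bounds each of the three parts of $Q$, in $L^p$, by $CZ^2\cosh s/\sinh^2s$. By \eqref{ds},
\[
\int\|Q\|_p\,\mathrm ds\lesssim\eps^2K^{4/3}\int_K^\infty L^{-4/3}\,\mathrm dL\lesssim\eps^2K .
\]
The other two terms in \eqref{Xi} have norm at most $C\beta^{-1}\big((K/L)^{2/3}/\sinh s+\eta^{-2}\big)$. Also $\sum\|V_j\|_p^2\lesssim\eps^2(K/L)^{4/3}/\sinh s$. Since $\mathrm ds/\sinh s\le\mathrm dL/L$ and $\eta^{-2}\mathrm ds\le\mathrm dL/L^2$, the second and third estimates follow.

For the first estimate, \eqref{local} and Cauchy's inequality give $\sum v_j^2=z/\omega-1+O(\eta^{-2})$. Along the curve $z/\omega=\frac{\mathrm d}{\mathrm ds}\log\omega$, and $0<\arg\omega<\pi$.

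For the fourth, suppose first that $\hj\le2\hat a$. Then $\|V_j\|_p\lesssim Z\eta^{-2}$, whose integral is $O(\eps d)=O(\eps d_j)$. If $\hj>2\hat a$, then $|z-h_j|\gtrsim\hj d_j+bs^2$ by \eqref{g2} and \eqref{dist}. Hence $\int|v_j|^2\mathrm ds\lesssim(\hj d_j)^{-3/2}b^{-1/2}\asymp1/\hj$. It remains to use $ZY_j\lesssim\eps K^{2/3}n^{-1/6}$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of \eqref{goal}, and hence of Theorem \ref{herm}]
We treat $\delta V$ by the forward--backward decomposition of Lyons and Zheng \cite{LZ}. On a finite time interval,
\[
\int V\circ dx=\sqrt{2/\tau}\int\ip V{dB}-\int\delta V\,dt .
\]
The reversed process satisfies the same identity with its own Brownian motion, and the Stratonovich integral on the left changes sign under reversal. Adding the two identities expresses $2\int\delta V\,dt$ as the sum of a forward and a backward martingale. The Burkholder--Davis--Gundy constant for continuous martingales is $O(\sqrt p)$ \cite{BY}. With Minkowski's inequality and Fatou's lemma, we get
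\[
\Big\|\int\delta V\big(s,x(s_0-s)\big)\,\mathrm ds\Big\|_p\lesssim\sqrt{\frac p\beta}\,\Big(\int\sum_j\|V_j\|_p^2\,\mathrm ds\Big)^{1/2}.
\]
Take $f=N$ in Lemma \ref{linear}. If $\eps\le1$, $p/\beta\le\eps^2K$, and $u$ is $(\eps,K)$-regular in $L^{8p}$, then Lemma \ref{source} now gives
\begin{equation}\label{Ibound}
\cI\lesssim\eps^2K .
\end{equation}

\emph{Case 1: $p/\beta$ is small.} Let $\Theta=\max_j|\mu_j|/d_j$ and $\eps=\Theta+\sqrt{p/\beta}$. Suppose that $\eps\le\eps_0$, a small constant. By \eqref{g2} and Lemma \ref{fluct}, $u$ is $(\eps,1)$-regular in $L^{8p}$. For $i<j$ we have $m_{ij}\ge h_{ij}/2$, so Lemma \ref{convex}(a) gives $\|1/x_{ij}\|_{2p}\lesssim1/h_{ij}$. Regularity and \eqref{g2} give $\|u_{ij}\|_{4p}^2\lesssim\eps^2d_i|h_{ij}|$. So, by \eqref{req} and \eqref{g3},
\begin{equation}\label{Nbound}
\|N_i\|_p\lesssim\eps^2/d_i .
\end{equation}
Lemma \ref{linear}(b) with $K=K_0$, or its last assertion, now shows that
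\begin{equation}\label{boot}
\max_j\|r_j\|_p/d_j\le C_1\big(\Theta+\sqrt{p/\beta}\big)^2\qquad\text{whenever }\Theta+\sqrt{p/\beta}\le\eps_0 .
\end{equation}

Since $\mu=\E r$, the left side is at least $\Theta$. For fixed $n$ and $\gamma$, $\Theta$ is continuous in $\beta$. It tends to $0$ as $\beta\to\infty$, because $\E|u|^2\le\E\ip u{\nabla H}=n/\beta$. Let $\theta_0=\min(\eps_0/2,1/(8C_1))$. For $\beta\ge2/\theta_0^2$, \eqref{boot} with $p=2$ rules out the value $\Theta=\theta_0$. Thus $\Theta<\theta_0$ throughout this range, and then \eqref{boot} gives $\Theta\lesssim1/\beta$. Inserting this in \eqref{boot} proves \eqref{goal} whenever $p/\beta\le c_0$, for some constant $c_0>0$.

\emph{Case 2: $p/\beta>c_0$.} Take $K=\max(K_0,\lceil p/\beta\rceil)$, so that $K\lesssim p/\beta$. If $n\ge2K$, Lemmas \ref{mean} and \ref{fluct} show that $u$, $g$ and $r$ are $(1,K)$-regular in $L^{8p}$. Lemma \ref{linear}(a) and \eqref{Ibound} give $\|r_j\|_p\lesssim Kd_j$. If $n<2K$, then $d_j\gtrsim K^{-1/2}$. Lemmas \ref{convex}(c) and \ref{mean} give
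\[
\|r_j\|_p\le\|x_j-m_j\|_p+|\mu_j|+\|g_j\|_p\lesssim\sqrt K\lesssim Kd_j .\qedhere
\]
\end{proof}

No coupling with a centered vector can lower the order of the error.

\begin{corollary}\label{sharp}
For both gases, if $n\ge C$ and $\beta\ge\beta_0$, then $|\E x_j-h_j|\ge c\,d_j/\beta$ for at least $cn$ indices $j$.
\end{corollary}

\begin{proof}
We have $\ip x{\nabla H(x)}=|x|^2-|h|^2$, so \eqref{ibp} gives $2\ip h\mu=n/\beta-\E|u|^2$. By \eqref{goal} and the regularity of $g$, $\E|u|^2\lesssim n^{2/3}/\beta$. Hence $\sum|h_j\mu_j|\ge n/(4\beta)$ for large $n$. On the other hand $|\mu_j|\lesssim d_j/\beta$, and $\sum_{j\in A}|h_j|d_j\lesssim n^{1/3}|A|^{2/3}$ for every set $A$. Apply this to $A=\{j:|\mu_j|\ge cd_j/\beta\}$ and to its complement.
\end{proof}

The coupling holds at all times, so it also applies to Dyson Brownian motion,
\[
dX_i=\sum_{j\ne i}\frac{dT}{X_i-X_j}+\sqrt{2/\beta}\,dW_i,\qquad X(0)=0 .
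\]
Consider its rescaled edge,
\[
\mathcal Z_{k,\beta}(i,t)=k^{1/6}\sqrt\beta\,\big(X_{k+1-i}(T)-\sqrt{2T}\,h_{k+1-i}\big),\qquad T=1+2tk^{-1/3}.
\]
Gorin and Kleptsyn \cite[Theorem 1.2]{GK} showed that $\lim_{k\to\infty}\lim_{\beta\to\infty}\mathcal Z_{k,\beta}$ exists in finite-dimensional distributions. The limit is a Gaussian process $\mathfrak Z$, the Airy$_\infty$ line ensemble.

\begin{corollary}\label{joint}
If $k\to\infty$ and $\beta\to\infty$ in any manner, then $\mathcal Z_{k,\beta}\to\mathfrak Z$ in finite-dimensional distributions.
\end{corollary}

\begin{proof}
We may take $X(T)=\sqrt{2T}\,x(\frac12\log T)$. Then \eqref{goal} gives
\[
\mathcal Z_{k,\beta}(i,t)=\sqrt{2T}\,k^{1/6}\sqrt\beta\,g_{k+1-i}(\tfrac12\log T)+O(\beta^{-1/2})
\]
in $L^2$, uniformly in $k$. The law of the process $\sqrt\beta\,g$ does not depend on $\beta$. So the first term has the law of the inner limit of Gorin and Kleptsyn, and it converges to $\mathfrak Z$.
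\end{proof}

\section{$\beta$-Laguerre: a uniform first-order approximation}

Let $l_1<\dots<l_k$ be the zeros of $L_k^{(\gamma-1)}$. Let $G$ be the centered Gaussian vector whose inverse covariance is the Hessian of
\[
H_L(y)=\tfrac12|y|^2-\sum_{i<j}\log(y_j^2-y_i^2)-\gamma\sum_i\log y_i
\]
at the point $(\sqrt{l_1},\dots,\sqrt{l_k})$.

\begin{theorem}\label{lag}
For all $k\ge1$ and $\beta\ge\beta_0>0$, the $\beta$-Laguerre eigenvalues in \eqref{dens} can be coupled with $G$ so that
\[
\sqrt{\frac{\lambda_i}\beta}=\sqrt{l_i}+\frac{G_i}{\sqrt\beta}+\frac{R_i}{\beta\sqrt{4k+2\gamma-l_i}},\qquad\E\,e^{|R_i|/C}\le2\qquad(1\le i\le k).
\]
The constant $C$ depends only on $\beta_0$ and on a compact subset of $(0,\infty)$ containing $\gamma$.
\end{theorem}

\begin{proof}
The variables $y_i=\sqrt{\lambda_i/\beta}$ have density proportional to $e^{-\beta H_L(y)}$. For $x=(-y_k,\dots,-y_1,y_1,\dots,y_k)$ we have $H(x)=2H_L(y)+\text{const}$. So $x$ is the Laguerre gas of Section 2. Its parameters are $h_{k+i}=\sqrt{l_i}$ and $d_{k+i}=(4k+2\gamma-l_i)^{-1/2}$, and $(\sqrt\beta\,g_{k+i})_{i\le k}$ has the law of $G$. Now apply \eqref{goal}.
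\end{proof}

The theorem covers the hard edge, the bulk and the soft edge. For fixed $k$, squaring it recovers the Laguerre limit theorem of \cite{DE}, with limit vector $(2\sqrt{l_i}\,G_i)_i$. The choice $a=\frac\beta2(k+\gamma-1)$ made there shifts our $\gamma$ by $1/\beta$, which the uniformity in $\gamma$ allows.

\section{Applications: single eigenvalues and level densities}

Let $i'=i$ in the Hermite case and $i'=k+i$ in the Laguerre case. Thus $x_{i'}$ is $\lambda_i/\sqrt\beta$, respectively $\sqrt{\lambda_i/\beta}$. Put $\sigma_i^2=\Var(G_i)/\beta$.

\begin{theorem}\label{tv}
For both ensembles, all $\beta\ge\beta_0$ and all $1\le i\le k$,
\[
d_{TV}\big(x_{i'},\,\mathrm N(h_{i'},\sigma_i^2)\big)\le\frac C{\sqrt{\beta\log\big(1+\min(i,k+1-i)\big)}} .
\]
In the Hermite case with $k\ge C$, the left side is at least $c/\sqrt{\beta\log k}$ for at least $ck$ indices $i$.
\end{theorem}

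\begin{proof}
Write $e=i'$, $\sigma=\sigma_i$ and $\ell=\min(i,k+1-i)$, so that $\ell\le\hat e$. We first show that
\begin{equation}\label{var}
\beta\sigma^2\gtrsim d_e^2\log(1+\ell).
\end{equation}
Let $y_j=\log_+\frac{1+\ell/2}{1+|j-e|}$. Then $|y|^2\lesssim\ell\lesssim d_e^{-2}$. In $\ip y{Sy}$, the pairs with both indices within $\frac34\hat e$ of $e$ contribute at most
\[
Cd_e^{-2}\sum_{t=1}^{\ell}\sum_{t'>t}\frac{\log^2(t'/t)}{(t'-t)^2}\lesssim d_e^{-2}\log(1+\ell).
\]
By \eqref{g3}, the other pairs contribute at most $C|y|^2/(\hat ed_e^2)\lesssim d_e^{-2}$. Also $(\Pi y)_e\ge y_e/2\gtrsim\log(1+\ell)$. The Cauchy--Schwarz inequality $(\Pi y)_e^2\le\tau\sigma^2\ip y{Sy}$ now gives \eqref{var}.

Let $U=u_e/\sigma$. By Stein's lemma \cite[Chapter 2]{CGS}, the distance in the theorem is at most the supremum of $|\E[U\varphi(U)-\varphi'(U)]|$ over Lipschitz $\varphi$ with $|\varphi|,|\varphi'|\le2$. Fix such a $\varphi$. For a bounded Lipschitz field $V$, \eqref{ibp} gives
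\begin{equation}\label{stein}
\E[\varphi(U)\,\delta V]=(\tau\sigma)^{-1}\E[\varphi'(U)(\Pi V)_e].
\end{equation}
Define deterministic vectors in $\cV$ by
\[
\tilde f=\E[\varphi(U)N],\qquad\tilde r=-S^{-1}\tilde f=\E\big[\varphi(U)(u-S^{-1}\nabla H)\big].
\]
By \eqref{stein} with constant $V$, $\tilde r_e=\sigma\,\E[U\varphi(U)-\varphi'(U)]$. In view of \eqref{var}, it suffices to prove $|\tilde r_e|\lesssim d_e/\beta$. The pair $(\tilde r,\tilde f)$ is a constant solution of the equation in Lemma \ref{linear}. We apply that lemma with $K=K_0$, and check that both of its inputs are $O(1/\beta)$.

By \eqref{goal}, $u=g+r$ is $(\eps,1)$-regular in $L^{16}$ with $\eps=\min(1,\beta^{-1/2})$. Lemma \ref{source} and \eqref{stein} then give
\[
\cI\lesssim\frac1\beta+\eps^2+\frac{\eps d_e}{\beta\sigma}\lesssim\frac1\beta .
\]
For large $\beta$, the bound $d_j|\tilde f_j|\lesssim1/\beta$ follows from \eqref{Nbound}. For bounded $\beta$, write $N_j=\partial_jH-(Su)_j$. By \eqref{stein}, $|\E[\varphi(U)\partial_jH]|\lesssim|\Pi_{je}|/\sigma\lesssim1/d_j$, since $d_j=d_e$ whenever $\Pi_{je}\ne0$. Regularity and \eqref{g3} give
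\[
\|(Su)_j\|_2\lesssim n^{-1/6}+d_j^{-1}\sum_{t\ge1}t^{-5/3}+d_j^{-1}\hj^{-2/3}\lesssim1/d_j .
\]
This proves the upper bound.

For the lower bound, recall that in the Hermite case $S$ has eigenvalues $1,\dots,k$ \cite{AV}. So $\sum_i\Var G_i\le1+\log k$. Since $d_i^2\gtrsim1/k$, at least half of the indices in Corollary \ref{sharp} satisfy $\Var G_i\lesssim d_i^2\log k$. For such an index let $U'=g_i/\sigma$ and $\Delta=d_i/(\beta\sigma)$. Then $(\beta\log k)^{-1/2}\lesssim\Delta\lesssim1$, $\|U-U'\|_2\lesssim\Delta$, and $|\E(U-U')|\ge c\Delta$. Let $T(t)=\max(-A,\min(t,A))$. By the Cauchy--Schwarz and Chebyshev inequalities,
\[
|\E T(U)-\E T(U')|\ge c\Delta-\|U-U'\|_2\,\mathbb P\big(\max(|U|,|U'|)>A\big)^{1/2}\ge(c-C/A)\Delta .
\]
The left side is at most $2A\,d_{TV}(U,U')$. Take $A$ to be a large constant.
\end{proof}

The plots in \cite{DE} show that a sum of Gaussians fits the level density well even for small $\beta$, and that a smaller $\beta$ suffices for $k=7$ than for $k=4$. Averaging Theorem \ref{tv} over $i$ gives a bound that improves in both parameters.

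\begin{corollary}
Let $\rho_{k,\beta}$ be the average of the densities of $x_{i'}$, $1\le i\le k$. For all $k\ge1$ and $\beta\ge\beta_0$,
\[
\int_\R\Big|\rho_{k,\beta}(t)-\frac1k\sum_{i=1}^k\frac{e^{-(t-h_{i'})^2/2\sigma_i^2}}{\sqrt{2\pi}\,\sigma_i}\Big|\,dt\le\frac C{\sqrt{\beta\log(1+k)}} .
\]
\end{corollary}

We do not claim that this last rate is optimal, since the errors for neighboring eigenvalues may cancel.

\section{Other regimes and ensembles}

We have not tracked the constants as $\beta\to0$, or as $\gamma$ tends to $0$ or $\infty$. The Laguerre densities with $-1/\beta<\gamma\le0$, which include square real Wishart matrices, are not covered. Corollary \ref{joint} concerns Dyson Brownian motion only; we have not treated the corners process, for which \cite{GK} raises the same question. We expect Theorem \ref{herm} to extend to the Jacobi ensembles and to smooth uniformly convex potentials, with $h$ the minimizer of the energy.

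\end{document}
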